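\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sD}{\mathscr D}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bF}{\mathbf F}
\newcommand{\bP}{\mathbf P}
\renewcommand{\Re}{\operatorname{Re}}
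\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\Si}{Si}
\newcommand{\psum}{\sideset{}{'}\sum}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1 (#2).}\ }

\title[Prime oscillations of the semilocal prolate operator]{Prime oscillations in the spectrum of the semilocal prolate operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connes, Consani and Moscovici attached a formal prolate operator to each finite set of primes, as a step towards a spectral realization of the zeros of the Riemann zeta function. We classify its self-adjoint extensions and prove a Bohr--Sommerfeld rule for its large negative eigenvalues. The primes enter through an explicit nonlinear twist of the finite Euler product, and the eigenvalues satisfy an analogue of Landau's explicit formula. The oscillations are never those of the zeta zeros: the Euler product appears with the opposite sign, and two or more primes always create frequencies which are not logarithms of prime powers. We then show that a change of the underlying measure removes both defects. For every $Y$ we obtain a prolate operator whose spectrum has the Riemann--von Mangoldt asymptotics and satisfies Landau's formula, with the correct sign, for all $1<x\leq Y$.
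\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main results}

A spectral model for the zeros $\rho$ of the Riemann zeta function has to reproduce two things. The first is the smooth counting function $\theta(E)/\pi$, where
\[
\theta(E)=\arg\Gamma\Bigl(\frac14+\frac{iE}2\Bigr)-\frac E2\log\pi
=\frac E2\log\frac{E}{2\pi}-\frac E2-\frac\pi8+O(E^{-1}).
\]
The second is the fluctuation $\pi^{-1}\arg\zeta(\frac12+iE)$, which carries the primes. It is detected by Landau's formula
\begin{equation}\label{eq:Landau}
\lim_{X\to\infty}\frac1X\sum_{0<\Im\rho\leq X}x^{-i\Im\rho}=-\frac{\Lambda(x)}{2\pi\sqrt x},\qquad x>1,
\end{equation}
where $\Lambda$ is the von Mangoldt function, extended by zero to non-integers. This holds unconditionally, see \cite{Landau} and \cite[\S3]{FZ}.

Connes and Moscovici \cite{CM} discovered the smooth part in the negative spectrum of the prolate operator $-\partial_x(\lambda^2-x^2)\partial_x+(2\pi\lambda x)^2$ on $\R$. Their Weyl law was proved by Taira, Willems and Wrochna \cite{TWW}, who stress that the oscillations remain to be accounted for. To bring in the primes, Connes, Consani and Moscovici \cite{CCM} proposed the following operator. Let $S$ be a finite set of primes, let $\zeta_S(s)=\prod_{p\in S}(1-p^{-s})^{-1}$, and put
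\[
D_S(z)=\prod_{p\in S}(1-p^{-\frac12+iz}),\qquad
w_0(s)=(2\pi)^{-\frac32}\bigl|\Gamma(\tfrac14+\tfrac{is}2)\bigr|^2 .
\]
Let $P_n$ be the orthonormal polynomials of the measure $w_0(s)|D_S(s)|^{-2}ds$, and define $N$ by $NP_n=nP_n$. The \emph{semilocal prolate operator} is
\begin{equation}\label{eq:W}
W_{\lambda,S}=-s^2+2\pi\lambda^2(4N+1)-\tfrac14,\qquad\lambda>0,
\end{equation}
acting on polynomials in the $L^2$ space of this measure. It commutes with $(-1)^N$, which is the semilocal Fourier transform. For $S=\emptyset$ it is unitarily equivalent to the prolate operator on even functions. The definition in \cite{CCM} is formal, and to our knowledge neither the self-adjoint extensions nor the spectrum have been determined for any $S\neq\emptyset$.

\medskip

The answer involves a nonlinear Fourier series. A \emph{Verblunsky family} is a summable family $\alpha=(\alpha_\ell)_{\ell>0}$ of complex numbers with bounded support and $|\alpha_\ell|<1$. We associate with it the entire function
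\begin{equation}\label{eq:NLFT}
\sD[\alpha](z)=1+\sum_{k\geq1}\ \sum_{\ell_1>\dots>\ell_k>0}
\alpha_{\ell_1}\overline{\alpha_{\ell_2}}\,\alpha_{\ell_3}\cdots\,
e^{i(\ell_1-\ell_2+\ell_3-\cdots)z},
\end{equation}
and the \emph{twisted} family
\[
\alpha^\lambda_\ell=e^{2\pi i\lambda^2\sinh\ell}\,\alpha_\ell .
\]
We show in \S\ref{s:model} that $D_S=\sD[\alpha]$ for exactly one Verblunsky family $\alpha$. The \emph{twisted Euler product} is $\cD_{S,\lambda}=\sD[\alpha^\lambda]$. It has no zeros in $\Im z\geq0$, and there is an absolutely convergent expansion
\begin{equation}\label{eq:Lambda}
\log\cD_{S,\lambda}(z)=-\sum_{x>1}\frac{\Lambda_{S,\lambda}(x)}{\sqrt x\,\log x}\,x^{iz},\qquad\Im z\geq0,
\end{equation}
over the rational numbers $x>1$ composed of primes in $S$. Without the twist, the coefficients would be the restriction $\Lambda_S$ of $\Lambda$ to powers of primes in $S$, and the argument on the real line would be $\arg D_S(E)=\arg\zeta_S(\frac12+iE)$.

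\begin{thm}\label{thm:main}
Let $S$ be a finite set of primes and $\lambda>0$.

\noindent$(i)$ The operator $W_{\lambda,S}$ has deficiency indices $(2,2)$. All its self-adjoint extensions have discrete spectrum.

\noindent$(ii)$ For each self-adjoint extension there are $\gamma_\pm\in\R$ such that the sufficiently negative eigenvalues, counted with multiplicity, form two sequences $-(E_j^\pm)^2$, $j\geq j_\pm$, with $E_j^\pm>0$ and
\begin{equation}\label{eq:BS}
\theta(E_j^\pm)+E_j^\pm\log\frac2\lambda-\arg\cD_{S,\lambda}(E_j^\pm)=\pi j+\gamma_\pm+o(1),\qquad j\to\infty.
\end{equation}

\noindent$(iii)$ Every pair $(\gamma_+,\gamma_-)$ occurs for an extension commuting with $(-1)^N$. For such extensions the two sequences belong to the two eigenspaces $(-1)^N=\pm1$.
\end{thm}

\begin{cor}\label{cor:Landau}
Let $(E_j)$ be either of the two sequences. Then
\begin{gather}
\#\{j\mid E_j\leq X\}=\frac X{2\pi}\Bigl(\log\frac X{2\pi}-1+2\log\frac2\lambda\Bigr)+O(1),\label{eq:Weyl}\\
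\lim_{X\to\infty}\frac1X\sum_{E_j\leq X}x^{-iE_j}=+\frac{\Lambda_{S,\lambda}(x)}{2\pi\sqrt x},\qquad x>1.\label{eq:prolateLandau}
\end{gather}
\end{cor}

For $\lambda=2$, \eqref{eq:Weyl} is the Riemann--von Mangoldt law, and \eqref{eq:prolateLandau} shows that the primes are present in the spectrum. However, the sign in \eqref{eq:prolateLandau} is opposite to that in \eqref{eq:Landau}. The next theorem shows that the twist never compensates for this, and that it introduces a second discrepancy.

\begin{thm}\label{thm:nogo}
Let $S\neq\emptyset$.

\noindent$(i)$ For every $x>1$, $\Lambda_{S,\lambda}(x)\to\Lambda_S(x)$ as $\lambda\to0$. If $S=\{p\}$, then
\[
\cD_{S,\lambda}(z)=1-e^{\pi i\lambda^2(p-1/p)}p^{-\frac12+iz},\qquad
\Lambda_{S,\lambda}(p^k)=e^{\pi ik\lambda^2(p-1/p)}\log p .
\]

\noindent$(ii)$ There are no $\lambda,a,b>0$ for which $a\arg\cD_{S,\lambda}(E)+\arg\zeta_S(\frac12+ibE)$ has a limit as $E\to\infty$. In particular, $\Lambda_{S,\lambda}\neq-\Lambda_S$ for every $\lambda$.

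\noindent$(iii)$ If $S$ contains at least two primes, then for every $\lambda>0$ there is a rational $x>1$, not a prime power, with $\Lambda_{S,\lambda}(x)\neq0$.
\end{thm}

The constants $a,b$ in $(ii)$ allow for merging the two sequences and rescaling the eigenvalues, as is done in \cite{CM}. Thus no choice of $\lambda$, of extension or of scale makes $W_{\lambda,S}$ reproduce the oscillations of $\zeta_S$. For $S=\{2\}$ and $\lambda=2$ the twist is trivial, and the spectrum has exactly the density of the zeta zeros and exactly the negative of their oscillation at the prime $2$.

Formula \eqref{eq:W} makes sense for any even measure with exponential decay; this is the setting of even cyclic pairs in \cite[\S2]{CCM}. Within this class both defects can be removed.

\begin{thm}\label{thm:repair}
Let $S$ be a finite set of primes, $Y>1$ and $\varepsilon>0$. There is an even real-analytic weight $w$, bounded above and away from zero, with the following property. The operator \eqref{eq:W} built from the measure $w_0w\,ds$, with $\lambda=2$, has deficiency indices $(2,2)$. For each self-adjoint extension, the sufficiently negative eigenvalues form two sequences $-E_j^2$, each of which satisfies, for some $\gamma\in\R$,
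\begin{gather*}
\limsup_{j\to\infty}\bigl|\theta(E_j)+\arg\zeta_S(\tfrac12+iE_j)-\pi j-\gamma\bigr|\leq\varepsilon,\\
\lim_{X\to\infty}\frac1X\sum_{E_j\leq X}x^{-iE_j}=-\frac{\Lambda_S(x)}{2\pi\sqrt x},\qquad1<x\leq Y.
\end{gather*}
\end{thm}

If $S$ contains all primes up to $Y$, each sequence therefore satisfies the Riemann--von Mangoldt law and Landau's formula \eqref{eq:Landau} for all real $1<x\leq Y$.

\begin{rem}
The origin of the sign can be read off from the proof. Roughly, the phase in \eqref{eq:BS} is a term of size $E\log E$ minus the phase $\theta(E)+\arg\zeta_S(\frac12+iE)$ of all the local factors. The first term is $2\theta(E)$ to leading order. It reverses the sign of the archimedean factor but not that of the primes.
\end{rem}

\begin{rem}
All statements are asymptotic, with $S$ fixed. They say nothing about individual zeta zeros or the Riemann hypothesis. The weight in Theorem \ref{thm:repair} is constructed from $\zeta_S$ and depends on $Y$ and $\varepsilon$; we do not obtain a single operator for all primes.
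\end{rem}

\subsection{Structure of the proof}

For $S\neq\emptyset$ no differential equation is available, and the Jacobi coefficients of the measure are not known in closed form. We never compute their asymptotics. Instead we observe that the eigenvalue equation is the recurrence for the $P_n$ with a spectral parameter $s_n=(E^2+8\pi\lambda^2n)^{1/2}$ that changes from site to site. It is then enough to know how a fundamental matrix $\Phi_n(z)$ of that recurrence depends on $z$.

The only information we use about $\Phi_n$ is the order of magnitude of an $\ell^2$ tail sum. This sum is the squared distance from a resolvent kernel to a space of polynomials, so it is insensitive to bounded changes of the weight. We divide $\Phi_n$ by an explicit model, bound the quotient on a large circle, and conclude from Cauchy's formula that it is almost constant near the center.

There are two regions. For $n\gg E$ the model is a pure exponential, and we obtain the limit circle property and the boundary values at infinity. For $n\asymp E$ the model is a Dirac system in the variable $\tau=\arccosh(2n/s_n)$, with a point interaction of strength $\alpha_\ell$ at each $\tau=\ell$. In this region $s_n$ is close to $E+2\pi\lambda^2\cosh\tau$, and integrating the second term produces the twist.

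\subsection{Bibliographical remarks}

\subsubsection{Prolate operators and zeta zeros}
The closest work is \cite{TWW}. For $S=\emptyset$, $\lambda=1$ and the distinguished extension of \cite{CM}, it gives a quantization rule with a much smaller error than \eqref{eq:BS}; the renormalized action in \S\ref{ss:action} is the one of \cite{CM,TWW}. A complex-analytic description of the same spectrum is given in \cite{RRT}. For $S=\{p\}$, the Jacobi coefficients are studied as power series in $1/p$ in \cite{CCMq}. That semiclassical models tend to produce the primes with the wrong sign is a known phenomenon \cite{BK}, which Connes interprets as an absorption spectrum \cite{Connes}. The relation between zeta zeros and finite Euler products is studied in \cite{Gonek}. Theorem \ref{thm:nogo} concerns only the operator \eqref{eq:W}. It does not apply to the second candidate announced in \cite{CCM}, or to operators built from Weil's quadratic form \cite{CCMst,Suzuki}.

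\subsubsection{Orthogonal polynomials and Jacobi matrices}
In each parity sector, $W_{\lambda,S}$ is a Jacobi matrix in the critical (double root) case. Results for this case, such as \cite{Pruckner,ST}, start from assumptions on the entries which are not available here. Dividing by a model solution is the basic device of the Riemann--Hilbert method \cite{DKMVZ}, and comparing weights through an extremal problem follows the spirit of \cite{Lubinsky}. The series \eqref{eq:NLFT} comes from the Szeg\H o recursion \cite{Simon,TT}, here on an ordered group as in \cite{HL}. Its relation to Dirac and canonical systems is known for periodic measures, see for instance \cite{BG,Zhang}. Proposition \ref{prop:inverse} is a version of Baxter's theorem, which we prove by the Combes--Thomas argument \cite{CT}.

\subsection{Organization of the paper}

In \S\ref{s:prelim} we set up the recurrence and its Jost solutions for a general class of weights. The almost periodic model is the subject of \S\ref{s:model}. In \S\ref{s:connection} we compare the two and derive the connection formula. The results above are proved in \S\ref{s:proofs}. Appendix \ref{app} contains two estimates for the weight $w_0$.

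\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
We write $y=\Im z$ and $f^\#(z)=\overline{f(\bar z)}$, entrywise for matrices. We use $\sigma_1=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$, $\sigma_3=\diag(1,-1)$ and $G(z)=z^{-\sigma_3/2}$ for $\Re z>0$. A primed sum over $k\geq n$ or $k<n$ is restricted to $k\equiv n\bmod2$. Implied constants may depend on $\lambda$ and on the weight. For $\ba\in\C^2$ put $[\ba]=\Im(\ba_1\overline{\ba_2})$; this form is invariant under $SL_2(\R)$.

\begin{lem}\label{lem:two}
If $[\ba]<0<[\bb]$, then $|\bb|\leq|\det(\ba,\bb)|\,|\ba|/|[\ba]|$.
\end{lem}

\begin{proof}
The points $\ba_1/\ba_2$ and $\bb_1/\bb_2$ lie in opposite half-planes. Hence $|\det(\ba,\bb)|\geq|\ba_2\bb_2|\,|\Im(\ba_1/\ba_2)|=|\bb_2|\,|[\ba]|/|\ba_2|$. The same holds with the indices exchanged.
\end{proof}

\subsection{Jost solutions}

\begin{defn}
An entire function $D$ is \emph{admissible} if $D^\#(z)=D(-z)$ and there are $C,L>0$ such that $C^{-1}\leq|D(z)|\leq C$ and $|D^\#(z)|\leq Ce^{Ly}$ for $y\geq0$.
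\end{defn}

The function $D_S$ is admissible. From now on $D$ is any admissible function, $dm=w_0|D|^{-2}ds$, and $P_n$, $N$ and the operator $W$ given by \eqref{eq:W} refer to $m$. Polynomials are dense in $L^2(m)$ because the weight decays exponentially. Since $m$ is even,
\begin{equation}\label{eq:rec}
b_n\xi_{n+1}+b_{n-1}\xi_{n-1}=z\xi_n
\end{equation}
holds for $\xi_n=P_n(z)$, with $b_n>0$ and $b_{-1}=0$. For $D=1$ one has $b_n^2=(n+\frac12)(n+1)$, see \cite{CCM}. In general $b_n$ is the ratio of the minimal norms of monic polynomials of degrees $n+1$ and $n$. These norms change by bounded factors with the weight, so $b_n\asymp n+1$.

Put
\[
A(z)=\frac{(\pi/2)^{1/4}\,2^{-iz/2}}{\Gamma(\frac14-\frac{iz}2)},\qquad\cA=AD .
\]
Then $dm=(4\pi|\cA|^2)^{-1}ds$, and $\cA$ has no zeros for $y\geq0$. For $y>0$ define
\[
F_n(z)=-2i\cA(z)\int_\R\frac{P_n(s)}{s-z}\,dm(s).
\]
By the Plemelj formula, the boundary values on $\R$ satisfy
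\begin{equation}\label{eq:PF}
P_n=\cA^\#F_n+\cA F_n^\# .
\end{equation}
Solving this for $F_n$ in the lower half-plane extends $F_n$ to an entire function. It satisfies \eqref{eq:rec} for $n\geq1$, and $F_n^\#(z)=(-1)^nF_n(-z)$ by parity. For $n\geq1$ put
\[
\bP_n=\sqrt{b_{n-1}}\binom{P_n}{P_{n-1}},\qquad
\bF_n=\sqrt{b_{n-1}}\binom{F_n}{F_{n-1}},\qquad
\Phi_n=(\bF_n,\bF_n^\#).
\]
Wronskians do not depend on $n$. Evaluating at $n=1$ and using \eqref{eq:PF}, we get
\begin{equation}\label{eq:det}
\det(\bF_n,\bP_n)=-2i\cA,\qquad\det\Phi_n=-2i .
\end{equation}

For a solution of \eqref{eq:rec}, the quantity $t_n=b_{n-1}\xi_n\overline{\xi_{n-1}}$ satisfies $t_{n+1}+\bar t_n=z|\xi_n|^2$. Hence $\Im(t_{n+1}-t_n)=y|\xi_n|^2$ and $\Im\bigl(\bar z(t_{n+2}-t_n)\bigr)=\Im(z^2)|\xi_n|^2$. For $\xi_n=F_n(z)$ and $y>0$ the sequence $t_n/n$ is summable, so $t_n\to0$ along a subsequence of either parity. Therefore, for $y>0$ and $n\geq2$,
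\begin{alignat}{2}
[\bF_n]&=-y\sum_{k\geq n}|F_k|^2,&\qquad[\bP_n]&>0,\label{eq:form}\\
[G\bF_n]&=-\frac{\Im z^2}{|z|}\psum_{k\geq n}|F_k|^2,&[G\bP_n]&>0,\label{eq:formG}
\end{alignat}
where in the second line $\Re z>0$.

The WKB phase of the recurrence is
\[
\Theta(\nu,z)=-\nu\arccos\frac z{2\nu}+\frac z2\log\frac{\nu+\sqrt{\nu^2-z^2/4}}2-\frac z2,\qquad|z|<2\nu .
\]
It satisfies
\begin{equation}\label{eq:dTheta}
\partial_\nu\Theta=-\arccos\frac z{2\nu},\qquad
\partial_z\Theta=\frac12\log\frac{\nu+\sqrt{\nu^2-z^2/4}}2 .
\end{equation}

\begin{prop}\label{prop:size}
Fix $0<c<2$. For $n$ large, $|z|\leq cn$ and $y>0$,
\[
y\sum_{k\geq n}|F_k(z)|^2\asymp y\psum_{k\geq n}|F_k(z)|^2\asymp|e^{2i\Theta(n,z)}| .
\]
\end{prop}

\begin{proof}
By Parseval's identity, $\sum_{k\geq n}|F_k(z)|^2$ equals $4|\cA(z)|^2$ times the squared $L^2(m)$ distance from $(s-z)^{-1}$ to the polynomials of degree less than $n$. The primed sum has the same description, with $(s-z)^{-1}$ replaced by its even or odd part. Since $|D|\asymp1$ for $y\geq0$, both sums are comparable to those for $D=1$. That case is Lemma \ref{lem:WKB}.
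\end{proof}

\subsection{The eigenvalue equation}
Put $\kappa=8\pi\lambda^2$, and let $J$ be the Jacobi matrix of \eqref{eq:rec}. In the basis $(P_n)$ we have
\[
W=-H+\tfrac14(\kappa-1),\qquad H=J^2-\kappa N .
\]
The restrictions $H_\pm$ of $H$ to the sectors $(-1)^n=\pm1$ are Jacobi matrices. We work in one sector, so that $n$ has a fixed parity. For $E\geq1$ let
\[
s(\nu)=\sqrt{E^2+\kappa\nu},\qquad s_n=s(n).
\]
A \emph{solution} is a sequence $u=(u_n)$ with $(J^2u)_n=s_n^2u_n$ for $n\geq2$. The \emph{regular solution} $u^E$ also satisfies this equation at the first site $n\in\{0,1\}$, where it is normalized to be $1$. For $n\geq2$ put
\[
U_n=\sqrt{b_{n-1}}\binom{u_n}{(Ju)_{n-1}} .
\]
The four numbers $(Ju)_{n-1}/s_n$, $u_n$, $(Ju)_{n+1}/s_n$, $u_{n+2}$ satisfy \eqref{eq:rec} with $z=s_n$ at the sites $n$ and $n+1$. Consequently,
\begin{equation}\label{eq:transfer}
U_{n+2}=\bigl(G\,\Phi_{n+2}\Phi_n^{-1}G^{-1}\bigr)(s_n)\,U_n .
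\end{equation}
If $u,\tilde u$ satisfy $(J^2u)_k=e_ku_k$ and $(J^2\tilde u)_k=\tilde e_k\tilde u_k$ at all sites $k<n$ of the sector, then Green's formula reads
\begin{equation}\label{eq:Green}
\det(U_n,\tilde U_n)=\psum_{k<n}(e_k-\tilde e_k)u_k\tilde u_k .
\end{equation}

\subsection{Renormalized action}\label{ss:action}
Put $\mu=\kappa/4=2\pi\lambda^2$. Beyond the turning point $2\nu=s(\nu)$ we use the increasing variable $\tau(\nu)=\arccosh(2\nu/s(\nu))$, and we write $\tau_n=\tau(n)$. Then $s(\nu)=\varsigma(\tau(\nu))$, where
\[
\varsigma(t)=\mu\cosh t+\sqrt{E^2+\mu^2\cosh^2t}.
\]
The function
\begin{equation}\label{eq:Omega}
\Omega(\nu)=\nu\arccos\frac{s(\nu)}{2\nu}-\frac12\int_0^{\tau(\nu)}\varsigma(t)\,dt
\end{equation}
satisfies $\Omega'(\nu)=\arccos(s(\nu)/2\nu)$. For fixed $E$ and $n\to\infty$, both $s_n/2$ and $\mu\sinh\tau_n$ equal $\frac12\sqrt{\kappa n}+o(1)$. Hence
\begin{equation}\label{eq:Omegainf}
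\Omega(n)=\frac{\pi n}2-\sqrt{\kappa n}-\cI(E)+o(1),
\end{equation}
where
\[
\cI(E)=\frac12\int_0^\infty\Bigl(\sqrt{E^2+\mu^2\cosh^2t}-\mu\cosh t\Bigr)dt .
\]
Under the square root, $\cosh t$ may be replaced by $e^t/2$ with an error $o(1)$ in $\cI(E)$ as $E\to\infty$. The integral is then elementary, and we find
\begin{equation}\label{eq:action}
\cI(E)=\frac E2\Bigl(\log\frac{4E}\mu-1\Bigr)+o(1)=\theta(E)+E\log\frac2\lambda+\frac\pi8+o(1).
\end{equation}

\section{The almost periodic model}\label{s:model}

Let $\cW$ be the Banach algebra of absolutely convergent series $f(s)=\sum_{\ell\in\R}\hat f(\ell)e^{i\ell s}$. The \emph{spectrum} of $f$ is the set of $\ell$ with $\hat f(\ell)\neq0$. By Wiener's lemma, $f$ is invertible if $\inf_\R|f|>0$. The same holds in the subalgebra of series with spectrum in a given subgroup of $\R$.

\subsection{Direct problem}
Let $\alpha$ be a Verblunsky family supported in $(0,L]$, and write $\sD=\sD[\alpha]$. For an interval $I$, let $M_I(z)$ be the absolutely convergent ordered product of the matrices
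\begin{equation}\label{eq:factor}
\begin{pmatrix}1&\overline{\alpha_\ell}\,e^{-i\ell z}\\ \alpha_\ell e^{i\ell z}&1\end{pmatrix},\qquad\ell\in I,
\end{equation}
with larger $\ell$ to the left. Then $M_I^\#=\sigma_1M_I\sigma_1$ and $\det M_I=\prod_{\ell\in I}(1-|\alpha_\ell|^2)\asymp1$. Expanding the product gives
\[
M_{(0,\tau]}\binom11=\binom{\varphi_\tau^\#}{\varphi_\tau},\qquad\varphi_\tau:=\sD[\alpha\mathbf 1_{(0,\tau]}].
\]
By \eqref{eq:NLFT}, $\varphi_\tau$ has spectrum in $[0,\tau]$, with $\hat\varphi_\tau(0)=1$ and $\hat\varphi_\tau(\tau)=\alpha_\tau$. The model for $\Phi_n$ will be
\[
\Psi_\tau(z)=e^{i\tau z\sigma_3/2}M_{(\tau,\infty)}(z)^{-1},\qquad\tau>0 .
\]

\begin{lem}\label{lem:direct}
$(i)$ For $y\geq0$ one has $|\sD|\asymp1$. The function $\log\sD$ belongs to $\cW$, and its spectrum consists of positive elements of the group generated by $\supp\alpha$.

\noindent$(ii)$ Uniformly in $\tau>0$ and $y\geq0$,
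\begin{equation}\label{eq:Psi}
\Psi_\tau\binom10=O(e^{-\tau y/2}),\qquad
\Psi_\tau\binom{\sD^\#}{\sD}=e^{i\tau z\sigma_3/2}\binom{\varphi^\#_\tau}{\varphi_\tau}=O(e^{\tau y/2}).
\end{equation}

\noindent$(iii)$ The function $\varphi_\tau$ is the only $\varphi\in\cW$ with spectrum in $[0,\tau]$ and $\hat\varphi(0)=1$ such that $|\sD|^{-2}\varphi$ has no spectrum in $(0,\tau]$. In particular, $\sD$ determines $\alpha$.
\end{lem}

\begin{proof}
$(i)$ Suppose first that $\supp\alpha$ is finite, and put $B=e^{i\tau z}\varphi_\tau^\#/\varphi_\tau$. When $\tau$ crosses a point $\ell$ of the support, $\varphi_\tau$ is multiplied by $1+\alpha_\ell B$, and $B$ is replaced by $(B+\overline{\alpha_\ell})/(1+\alpha_\ell B)$. By induction $|B|\leq1$ for $y\geq0$, so
\[
\prod(1-|\alpha_\ell|)\leq|\sD|\leq\prod(1+|\alpha_\ell|).
\]
This passes to the limit for general $\alpha$. Now $y\mapsto\sD(\cdot+iy)$, $0\leq y\leq\infty$, is a continuous path of invertible elements ending at $1$, so $\sD$ has a logarithm in the subalgebra given by the group generated by $\supp\alpha$. This logarithm extends boundedly to $y>0$ and tends to zero as $y\to\infty$. Its spectrum is therefore positive.

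$(ii)$ Up to a constant, $M_{(\tau,\infty)}^{-1}$ is the product of the matrices \eqref{eq:factor} for $-\alpha$, taken in the opposite order. Expanding it gives
\[
M_{(\tau,\infty)}^{-1}=\begin{pmatrix}h_1&h_2^\#\\h_2&h_1^\#\end{pmatrix},
\]
where $h_1$ has spectrum in $[0,\infty)$, $h_2$ has spectrum in $(\tau,\infty)$, and both are bounded in $\cW$. This proves the first estimate. The identity follows from $M_{(0,\infty)}=M_{(\tau,\infty)}M_{(0,\tau]}$, and it implies the second estimate.

$(iii)$ By the same identity, $|\sD|^{-2}\varphi_\tau=h_2/\sD+h_1^\#/\sD^\#$ on $\R$. The two terms have spectra in $(\tau,\infty)$ and $(-\infty,0]$. If $f$ is the difference of two functions with the stated properties, then $|\sD|^{-2}|f|^2$ has mean zero, so $f=0$.
\end{proof}

\subsection{Inverse problem}

\begin{prop}\label{prop:inverse}
Let $\GG\subset\R$ be a finitely generated subgroup. Let $f=1+\sum_{0<\ell\leq L}\hat f(\ell)e^{i\ell z}$ be a finite sum over $\ell\in\GG$ with $\inf_{y\geq0}|f|>0$. Then $f=\sD[\alpha]$ for a unique Verblunsky family $\alpha$. It is supported in $\GG\cap(0,L]$, and it is real if the coefficients of $f$ are real.
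\end{prop}

\begin{proof}
Uniqueness is Lemma \ref{lem:direct}$(iii)$. It implies the last assertion, since $\sD[\bar\alpha]$ and $\sD[\alpha]$ have conjugate coefficients.

\step1{Uniform decay}
Let $\|\ell\|$ be a word length on $\GG$. By Kronecker's theorem, $w=|f|^{-2}$ is a positive real-analytic function on the torus dual to $\GG$. So $\hat w(\ell)$ decays exponentially in $\|\ell\|$. For an interval $I$, let $T_I\geq\inf w$ be the compression to $\ell^2(\GG\cap I)$ of convolution by $\hat w$. Conjugation by $e^{c\|\cdot-\ell'\|}$ changes $T_I$ by at most $\sum|\hat w(\ell)|(e^{c\|\ell\|}-1)$ in norm, which is less than $\frac12\inf w$ for small $c>0$. Hence
\[
|T_I^{-1}(\ell,\ell')|\lesssim e^{-c\|\ell-\ell'\|}
\]
uniformly in $I$.

For $I=[0,\tau]$ or $[0,\tau)$, let $v_I\in\cW$ have coefficients $T_I^{-1}\delta_0$. Then $\hat v_I(0)\asymp1$, and, after decreasing $c$, $|\widehat{wv_I}(\ell)|\lesssim e^{-c\|\ell\|}$. The function $\varphi_I=v_I/\hat v_I(0)$ is characterized as follows: it has spectrum in $I$ and constant term $1$, and $w\varphi_I$ has no spectrum in $I\setminus\{0\}$. For $I\subset I'$ we have $\hat v_{I'}-\hat v_I=-T_{I'}^{-1}\mathbf 1_{I'\setminus I}\widehat{wv_I}$, and therefore
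\[
\|\varphi_{I'}-\varphi_I\|_\cW\lesssim\sum_{\ell\in\GG\cap(I'\setminus I)}e^{-c\|\ell\|}.
\]
The right-hand side is a finite atomic measure of $I'\setminus I$. It follows that $\varphi_{[0,\tau]}-1$ is the sum of the jumps $\varphi_{[0,\ell]}-\varphi_{[0,\ell)}$ over $\ell\in\GG\cap(0,\tau]$.

\step2{Szeg\H o recursion}
Fix $\ell\in\GG$, $\ell>0$, and write $\varphi=\varphi_{[0,\ell)}$ and $h=\widehat{w\varphi}(0)\asymp1$. The function $\varphi^*=e^{i\ell z}\varphi^\#$ has spectrum in $(0,\ell]$. The coefficients of $w\varphi^*$ vanish on $(0,\ell)$ and equal $h$ at $\ell$. Hence
\[
\varphi_{[0,\ell]}=\varphi+\alpha_\ell\varphi^*,\qquad\alpha_\ell:=-\widehat{w\varphi}(\ell)/h=O(e^{-c\|\ell\|}).
\]
The constant term of $w\varphi_{[0,\ell]}$ is positive and equals $h(1-|\alpha_\ell|^2)$, so $|\alpha_\ell|<1$.

Since $wf=1/f^\#$ has spectrum in $(-\infty,0]$, we have $\varphi_{[0,\tau]}=f$ for $\tau\geq L$, and $\alpha_\ell=0$ for $\ell>L$. Finally, we iterate the equation
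\[
\varphi_{[0,\tau]}=1+\sum_{\ell\leq\tau}\alpha_\ell e^{i\ell z}\varphi^\#_{[0,\ell)} .
\]
After $k$ steps the remainder is $O(\|\alpha\|_1^k/k!)$, and we obtain $f=\sD[\alpha]$.
\end{proof}

Applied to $D_S$, Proposition \ref{prop:inverse} and Lemma \ref{lem:direct}$(i)$ justify the definition of $\cD_{S,\lambda}$ and the expansion \eqref{eq:Lambda}.

\section{Boundary values and connection formula}\label{s:connection}

\subsection{The region of large indices}

\begin{prop}\label{prop:outer}
There is $c_0\in(0,\frac14)$ such that, for $n$ large, the matrix $\cR_n(z)=\Phi_n(z)e^{-i\Theta(n,z)\sigma_3}$ satisfies
\[
\|\cR_n(z)\|\lesssim1,\qquad\|\cR_n'(z)\|\lesssim n^{-1}\qquad\text{for }|z|\leq c_0n .
\]
Moreover $\det\cR_n=-2i$, $\cR_n^\#=\cR_n\sigma_1$ and $\cR_n(0)^{-1}\sigma_3\cR_n(0)=\sigma_1$.
\end{prop}

\begin{proof}
Let $|z|=2c_0n$ and $y>0$, and write $\Theta=\Theta(n,z)$. Proposition \ref{prop:size}, applied at $n-1$ and $n$, and \eqref{eq:form} give
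\[
|\bF_n|\lesssim(n/y)^{1/2}|e^{i\Theta}|,\qquad-[\bF_n]\asymp|e^{2i\Theta}| .
\]
By Lemma \ref{lem:two} and \eqref{eq:det}, $|\bP_n/\cA|\lesssim(n/y)^{1/2}|e^{-i\Theta}|$. Next, \eqref{eq:dTheta} implies $|e^{2i\Theta}|\leq(n/2)^{-y}$. With Lemma \ref{lem:gamma} and the admissibility of $D$ we get
\[
\Bigl|\frac{\cA^\#}{\cA}\,e^{2i\Theta}\Bigr|\lesssim\Bigl(\frac{2e^L(1+2c_0n)}n\Bigr)^y\leq1
\]
if $c_0$ is small and $n$ is large. Hence \eqref{eq:PF} gives $|\bF_n^\#|\lesssim(n/y)^{1/2}|e^{-i\Theta}|$.

Thus $\|\cR_n\|\lesssim(n/|y|)^{1/2}$ on the upper semicircle, and also on the lower one because $\cR_n^\#=\cR_n\sigma_1$. This bound is integrable in the angle, and Cauchy's formula gives both estimates. Finally, $\Theta(n,0)=-\pi n/2$ and $\bF_n^\#(0)=(-1)^n\sigma_3\bF_n(0)$. So the second column of $\cR_n(0)$ is $\sigma_3$ times the first, which is the last assertion.
\end{proof}

\subsection{Boundary values}
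For a solution $u$ and large $n$ with $s_n\leq c_0n$, define $\chi_n\in\C^2$ by
\begin{equation}\label{eq:chi}
U_n=G(s_n)\cR_n(s_n)\chi_n .
\end{equation}

\begin{prop}\label{prop:tail}
The limit
\[
\chi(u)=\lim_{n\to\infty}e^{i(\pi n/2-\sqrt{\kappa n})\sigma_3}\chi_n
\]
exists. If $s_{n_1}\leq c_0n_1$ and $\varepsilon_1=s_{n_1}^{-1}\log(2+E)$ is sufficiently small, then
\begin{equation}\label{eq:tail}
\chi(u)=e^{i\cI(E)\sigma_3}\bigl(I+O(\varepsilon_1)\bigr)e^{i\Omega(n_1)\sigma_3}\chi_{n_1},
\end{equation}
uniformly in $E\geq1$.
\end{prop}

\begin{proof}
\step1{One step of the recurrence}
For $n>n_1$, \eqref{eq:transfer} gives
\[
\chi_n=\cR_n(s_n)^{-1}e^{\delta_n\sigma_3}\cR_n(s_{n-2})\,e^{i\Delta_n\sigma_3}\chi_{n-2},
\]
where $\delta_n=\frac12\log(s_n/s_{n-2})\asymp s_n^{-2}$ and $\Delta_n=\Theta(n,s_{n-2})-\Theta(n-2,s_{n-2})$. We have $s_n-s_{n-2}\lesssim s_n^{-1}$ and $s_n^2\geq\kappa n$. By Proposition \ref{prop:outer},
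\[
\cR_n(s_n)^{-1}\cR_n(s_{n-2})=I+O\Bigl(\frac1{ns_n}\Bigr),\qquad
\cR_n(s_n)^{-1}\sigma_3\cR_n(s_{n-2})=\sigma_1+O\Bigl(\frac{s_n}n\Bigr).
\]
By \eqref{eq:dTheta}, $\Delta_n=\Omega(n-2)-\Omega(n)+O(1/(ns_n))$. Hence $\tilde\chi_n=e^{i\Omega(n)\sigma_3}\chi_n$ satisfies
\[
\tilde\chi_n=\Bigl(I+\delta_nX_n+O\Bigl(\frac1{ns_n}\Bigr)\Bigr)\tilde\chi_{n-2},\qquad
X_n=\begin{pmatrix}0&e^{2i\Omega(n)}\\e^{-2i\Omega(n)}&0\end{pmatrix}.
\]

\step2{Removing the oscillating term}
We have $\Omega(k)-\Omega(k-2)=\pi-\eta_k$, where
\[
\eta_k=\int_{k-2}^k\arcsin\frac{s(\nu)}{2\nu}\,d\nu\asymp\frac{s_k}k,\qquad\eta_k<1 .
\]
Put $d_k=\delta_k/(1-e^{2i\eta_k})$, so that $\delta_ke^{2i\Omega(k)}=d_k(e^{2i\Omega(k)}-e^{2i\Omega(k-2)})$. Both $\delta_k$ and $\eta_k$ change by a factor $1+O(1/k)$ in one step. Therefore
\[
d_k=O(ks_k^{-3})=O(s_k^{-1}),\qquad d_{k+2}-d_k=O(s_k^{-3}).
\]
Summation by parts shows that $Y_n=\sum'_{k\geq n+2}\delta_kX_k$ converges and is $O(s_n^{-1})$. Since $Y_{n-2}=Y_n+\delta_nX_n$, we obtain
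\[
(I+Y_n)\tilde\chi_n=\Bigl(I+O\Bigl(\frac1{ns_n}\Bigr)\Bigr)(I+Y_{n-2})\tilde\chi_{n-2}.
\]
The errors have sum $O(\varepsilon_1)$ over $n>n_1$. Hence $\tilde\chi_n$ converges to $(I+O(\varepsilon_1))\tilde\chi_{n_1}$, and we conclude by \eqref{eq:Omegainf}.
\end{proof}

\begin{prop}\label{prop:LC}
The Jacobi matrices $H_\pm$ are in the limit circle case. The map $\chi$ extends to the maximal domain and identifies its quotient by the minimal domain with $\C^2$. The boundary form is a nonzero multiple of $|\chi(u)_1|^2-|\chi(u)_2|^2$. For the regular solution,
\[
\chi(u^E)=r_\pm(E)\binom{e^{i\phi_\pm(E)}}{e^{-i\phi_\pm(E)}},\qquad r_\pm>0,
\]
where $\phi_\pm$ is real analytic on $[1,\infty)$ and $\phi_\pm'>0$.
\end{prop}

\begin{proof}
By \eqref{eq:chi} and Propositions \ref{prop:outer} and \ref{prop:tail}, every solution satisfies $|u_n|^2\lesssim_{u}(ns_n)^{-1}\lesssim n^{-3/2}$. This is the limit circle case. By \eqref{eq:tail} with $n_1$ large, $\chi$ is bijective on the two-dimensional space of solutions at each $E$. Also $\chi(\bar u)=\sigma_1\overline{\chi(u)}$, since $\cR_n^\#=\cR_n\sigma_1$.

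Let $u,\tilde u$ be solutions at $E,\tilde E$. Then $s_n-\tilde s_n\to0$, so \eqref{eq:chi} and Proposition \ref{prop:outer} give
\begin{equation}\label{eq:Wr}
\lim_{n\to\infty}\det(U_n,\tilde U_n)=-2i\det\bigl(\chi(u),\chi(\tilde u)\bigr).
\end{equation}
We now use the standard theory of the limit circle case \cite[\S2.6]{Teschl}, \cite{Akhiezer}. The limit on the left exists on the whole maximal domain and is the boundary form. The limits against two independent solutions are coordinates on the quotient by the minimal domain. Moreover, $u^E$ depends analytically on $E$ in $\ell^2$. We define $\chi(u)$ on the maximal domain by \eqref{eq:Wr}, with $\tilde u$ ranging over the solutions at $\tilde E=1$. By Pl\"ucker's identity, \eqref{eq:Wr} then holds for all pairs. Taking $\tilde u=\bar u$ gives the boundary form. Finally, \eqref{eq:Green} and \eqref{eq:Wr} yield
\[
4r_\pm(E)r_\pm(\tilde E)\sin\bigl(\phi_\pm(E)-\phi_\pm(\tilde E)\bigr)=(E^2-\tilde E^2)\langle u^E,u^{\tilde E}\rangle ,
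\]
and letting $\tilde E\to E$ shows that $\phi'_\pm>0$.
\end{proof}

\subsection{Comparison with the model}
In the rest of this section we assume that there is a Verblunsky family $\alpha$, supported in $(0,L]$, such that $\sD=\sD[\alpha]$ satisfies
\begin{equation}\label{eq:hyp}
D(s)-\sD(s)\to0\qquad\text{as }s\to+\infty .
\end{equation}
Both functions are bounded on horizontal strips. By Montel's theorem, $(D-\sD)(s+\cdot)\to0$ locally uniformly in $\C$.

For $\Re z>0$ we write $A^\#/A=e^{-2i\beta}$, where $\beta$ is the analytic continuation of $\theta(z)+\frac z2\log\frac\pi2$. By Stirling's formula and \eqref{eq:dTheta}, for large $z$ near the positive axis with $|z|\leq cn$, $c<2$,
\begin{equation}\label{eq:Thetabeta}
\begin{aligned}
\Theta(n,z)-\beta(z)&=-n\arccos\frac z{2n}+\frac z2\arccosh\frac{2n}z+\frac\pi8+O(|z|^{-1}),\\
\partial_z\bigl(\Theta(n,z)-\beta(z)\bigr)&=\frac12\arccosh\frac{2n}z+O(|z|^{-1}).
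\end{aligned}
\end{equation}

\begin{prop}\label{prop:inner}
Fix $K>0$ and a compact interval $T\subset(0,\infty)$. For $s>0$ and $n$ with $\tau=\arccosh(2n/s)\in T$, put
\[
\cZ(z)=G(z)\Phi_n(z)e^{-i\beta(z)\sigma_3}\Psi_\tau(z)^{-1}.
\]
Then, as $s\to\infty$,
\[
\cZ(s)^{-1}\cZ(s+x)=I+o(1)\,|x|
\]
uniformly in $n$ and $x\in[-K,K]$.
\end{prop}

\begin{proof}
Fix $\rho\geq2K+2$. We work in the disc $|z-s|\leq\rho$, with $s$ large depending on $\rho$. The implied constants will not depend on $\rho$. The matrix $\cZ$ is holomorphic near the disc, $|\det\cZ|\asymp1$, and $\cZ^\#=\cZ\sigma_1$.

\step1{Reduction to two vectors}
For $y>0$ put
\[
\ba=e^{-i\beta}G\bF_n,\qquad\bb=e^{i\beta}\cA^{-1}G\bP_n .
\]
By \eqref{eq:det} and \eqref{eq:PF},
\[
\det(\ba,\bb)=-2i,\qquad(\ba,\bb)=\cZ\,\Psi_\tau\begin{pmatrix}1&D^\#/D\\0&1\end{pmatrix}.
\]
For large $s$ we have $|D^\#/D-\sD^\#/\sD|\leq1$ on the upper half-disc. By \eqref{eq:Psi}, the matrix to the right of $\cZ$ then has columns $O(e^{-\tau y/2})$ and $O(e^{\tau y/2})$, and its determinant is $\asymp1$. Hence, for every $B\in SL_2(\R)$,
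\[
\|B\cZ\|\lesssim|B\ba|e^{\tau y/2}+|B\bb|e^{-\tau y/2}.
\]
By \eqref{eq:formG}, Proposition \ref{prop:size} and \eqref{eq:Thetabeta},
\begin{equation}\label{eq:aform}
[\bb]>0,\qquad-[\ba]\asymp|e^{2i(\Theta(n,z)-\beta(z))}|\asymp e^{-\tau y}.
\end{equation}
Lemma \ref{lem:two} gives $|B\bb|\lesssim|B\ba|e^{\tau y}$. Therefore $\|B\cZ\|\lesssim|B\ba|e^{\tau y/2}$.

\step2{Schwarz--Pick estimate}
By \eqref{eq:formG}, $g=(B\ba)_1/(B\ba)_2$ is a holomorphic function of $z^2$ which maps the upper half-plane to the lower half-plane. Choose $B$ so that $g=-i$ at $z=s+i$. Then $(1+|g|^2)/(2|\Im g|)$ is the hyperbolic cosine of the hyperbolic distance from $g$ to $-i$. The Schwarz--Pick lemma gives
\[
\frac{|B\ba|^2}{2|[\ba]|}=\frac{1+|g|^2}{2|\Im g|}\leq1+\frac{|z^2-(s+i)^2|^2}{4s\,\Im z^2}\lesssim1+\frac{|z-s-i|^2}y .
\]
Together with Step 1 and \eqref{eq:aform}, this shows that $\|B\cZ(s+i)\|\lesssim1$ and
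\[
\|B\cZ(s+\rho e^{it})\|\lesssim\rho^{1/2}|\sin t|^{-1/2}.
\]
The last bound holds first for $0<t<\pi$, and then for $-\pi<t<0$ because $\cZ^\#=\cZ\sigma_1$.

\step3{Cauchy's formula}
We obtain $\|B\cZ'\|\lesssim\rho^{-1/2}$ for $|z-s|\leq\rho/2$. Hence $B\cZ(s)$ is bounded, and so is its inverse. It follows that $\|\cZ(s)^{-1}\cZ(s+x)-I\|\lesssim\rho^{-1/2}|x|$ for all large $s$. Since $\rho$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Connection formula}

\begin{thm}\label{thm:connection}
Assume \eqref{eq:hyp} and put $\cD=\sD[\alpha^\lambda]$. Then, for a suitable choice of the continuous branches $\phi_\pm$ modulo $\pi$,
\[
\phi_\pm(E)=\theta(E)+E\log\frac2\lambda-\arg\cD(E)+\frac\pi4+o(1),\qquad E\to\infty .
\]
\end{thm}

\begin{proof}
Fix $t_0\in(0,1)$, and fix $t_1>L+1$ with $\cosh t_1\geq2/c_0$. Let $n_0$ and $n_1$ be the first sites of the sector with $\tau_n\geq t_0$ and $\tau_n\geq t_1$, respectively. Then $n_1=O(E)$. For $n_0<n\leq n_1$, both $s_n-s_{n-2}$ and $\tau_n-\tau_{n-2}$ are $O(1/E)$. All limits below are taken as $E\to\infty$ with $t_0$ fixed. We put
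\[
\varepsilon_0=t_0+\sum_{\ell\leq2t_0}|\alpha_\ell|,
\]
and the constants in $O(\varepsilon_0)$ do not depend on $t_0$.

Let $\cZ_n$ be the matrix of Proposition \ref{prop:inner} for $s=s_n$ and $\tau=\tau_n$. Let $\vartheta$ be the continuous piecewise linear function on $[\tau_{n_0},\tau_{n_1}]$ with slope $s_{n-2}$ on $(\tau_{n-2},\tau_n)$ and $\vartheta(\tau_{n_0})=\int_0^{\tau_{n_0}}\varsigma$. Then
\begin{equation}\label{eq:vartheta}
\vartheta(t)=\int_0^t\varsigma+o(1)=Et+2\pi\lambda^2\sinh t+o(1)
\end{equation}
uniformly. For the regular solution, define $\psi_n$ by
\[
U_n=\cZ_n(s_n)\,e^{i\vartheta(\tau_n)\sigma_3/2}\psi_n,\qquad n_0\leq n\leq n_1 .
\]

\step1{Crossing the turning point}
Replace the numbers $s_k^2$, $k<n_0$, in the equation by arbitrary real parameters $e_k$. The vector $U_{n_0}$ remains real and nonzero. By \eqref{eq:Green}, $\det(\partial_{e_k}U_{n_0},U_{n_0})=u_k^2\geq0$, so its argument is monotone in each $e_k$, in the same direction. If all $e_k$ equal $s^2$, it is a real multiple of $G(s)\bP_{n_0}(s)$. The true values lie in $[E^2,s_{n_0}^2]$. By the intermediate value theorem, there is $s_*\in[E,s_{n_0}]$ such that the true $U_{n_0}$ is a real multiple of $G(s_*)\bP_{n_0}(s_*)$.

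Write $\tau=\tau_{n_0}$. On the positive axis $e^{-i\beta}A=e^{i\beta}A^\#$ is real, and \eqref{eq:PF} gives
\[
G\bP_{n_0}=e^{-i\beta}A\;\cZ_{n_0}\Psi_\tau\binom{D^\#}{D}.
\]
We evaluate this at $s_*=E+O(1)$ and use Proposition \ref{prop:inner}, \eqref{eq:hyp} and \eqref{eq:Psi}. Since $\tau s_*-\vartheta(\tau)=O(\varepsilon_0)$ and $\varphi_\tau(s_*)=1+O(\varepsilon_0)$, we get
\begin{equation}\label{eq:start}
\psi_{n_0}=r\Bigl(\binom11+O(\varepsilon_0)+o(1)\Bigr)
\end{equation}
for some real $r\neq0$ depending on $E$.

\step2{The twist}
Let $n_0<n\leq n_1$, and abbreviate $z=s_{n-2}$, $\tau=\tau_{n-2}$ and $\tau'=\tau_n$. By \eqref{eq:transfer},
\[
U_n=\cZ_n(z)\,\Psi_{\tau'}(z)\Psi_\tau(z)^{-1}\cZ_{n-2}(z)^{-1}U_{n-2}.
\]
By definition, $\Psi_{\tau'}\Psi_\tau^{-1}=e^{i\tau'z\sigma_3/2}M_{(\tau,\tau']}e^{-i\tau z\sigma_3/2}$. By Proposition \ref{prop:inner}, $\cZ_n(s_n)^{-1}\cZ_n(z)=I+o(1/E)$. The function $\vartheta(t)-tz$ equals a constant $c$ on $[\tau,\tau']$. Hence
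\[
\psi_n=\bigl(I+o(1/E)\bigr)\,e^{-ic\sigma_3/2}M_{(\tau,\tau']}(z)e^{ic\sigma_3/2}\,\psi_{n-2}.
\]
The conjugation replaces $\alpha_\ell e^{i\ell z}$ in \eqref{eq:factor} by $\alpha_\ell e^{i\vartheta(\ell)}$. By \eqref{eq:vartheta}, this is $\alpha_\ell^\lambda e^{i\ell E}(1+o(1))$. The product of the norms of all these factors is at most $\prod(1+|\alpha_\ell|)$, so the $O(E)$ errors of size $o(1/E)$ contribute $o(1)$ in total. Inserting the missing factors with $\ell\leq\tau_{n_0}$ costs $O(\varepsilon_0)$. With \eqref{eq:start} we obtain
\begin{equation}\label{eq:end}
\psi_{n_1}=r\Bigl(\binom{\overline{\cD(E)}}{\cD(E)}+O(\varepsilon_0)+o(1)\Bigr).
\end{equation}

\step3{Matching with infinity}
For $n=n_1$ we have $\tau_n>L$, so $\Psi_{\tau_n}(z)=e^{i\tau_nz\sigma_3/2}$. We also have $s_n\leq c_0n$. Comparing the definition of $\psi_n$ with \eqref{eq:chi} gives $\chi_n=e^{i\omega\sigma_3}\psi_n$, where
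\[
\omega=\Theta(n,s_n)-\beta(s_n)-\tfrac12\tau_ns_n+\tfrac12\vartheta(\tau_n)=-\Omega(n)+\frac\pi8+o(1)
\]
by \eqref{eq:Thetabeta}, \eqref{eq:vartheta} and \eqref{eq:Omega}. Now \eqref{eq:tail}, \eqref{eq:end} and $|\cD|\asymp1$ give
\[
\phi_\pm(E)\equiv\cI(E)+\frac\pi8-\arg\cD(E)+O(\varepsilon_0)+o(1)\pmod\pi .
\]
We let $E\to\infty$ and then $t_0\to0$, so that $\varepsilon_0\to0$. By continuity, the multiple of $\pi$ is constant for large $E$. The theorem follows from \eqref{eq:action}.
\end{proof}

\section{Bohr--Sommerfeld quantization and explicit formula}\label{s:proofs}

\subsection{Quantization for admissible weights}

\begin{thm}\label{thm:general}
Let $D$ be admissible and satisfy \eqref{eq:hyp}. Then Theorem \ref{thm:main} and Corollary \ref{cor:Landau} hold for the operator $W$ of the measure $w_0|D|^{-2}ds$, with $\cD=\sD[\alpha^\lambda]$ in place of $\cD_{S,\lambda}$. The coefficients in \eqref{eq:prolateLandau} are those defined by \eqref{eq:Lambda} for $\cD$, which we denote by $\Lambda_\cD(x)$.
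\end{thm}

\begin{proof}
Put $\phi(E)=\theta(E)+E\log(2/\lambda)-\arg\cD(E)$. Since $\cD$ has bounded spectrum and $|\cD|\asymp1$ on $\R$,
\begin{equation}\label{eq:phider}
\phi'(E)=\tfrac12\log E+O(1),\qquad\phi''(E)=O(1).
\end{equation}
Passing from $H$ to $-W$ shifts $E$ by $O(1/E)$ and $\phi(E)$ by $o(1)$. It therefore suffices to study the eigenvalues $E^2$ of $H$.

\step1{Extensions}
By Proposition \ref{prop:LC}, $H=H_+\oplus H_-$ has deficiency indices $(2,2)$. As always in the limit circle case, its self-adjoint extensions have compact resolvent. Writing $u=u_+\oplus u_-$, they are given by the boundary conditions
\[
\binom{\chi(u_+)_1}{\chi(u_-)_1}=V\binom{\chi(u_+)_2}{\chi(u_-)_2},\qquad V\in U(2).
\]
The extension commutes with $(-1)^N$ exactly when $V$ is diagonal.

\step2{Eigenvalues}
An eigenfunction is a combination of the two regular solutions. So the multiplicity of $E^2$ equals that of the eigenvalue $1$ of the unitary matrix
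\[
\mathcal U(E)=V^{-1}\diag\bigl(e^{2i\phi_+(E)},e^{2i\phi_-(E)}\bigr).
\]
This matrix is real analytic in $E$, and $-i\,\mathcal U^{-1}\mathcal U'=2\diag(\phi_+',\phi_-')>0$. By Rellich's theorem, its eigenvalues can be written $e^{2i\tilde\phi_\pm(E)}$ with $\tilde\phi_\pm$ real analytic and strictly increasing. By Theorem \ref{thm:connection}, $e^{-2i\phi(E)}\mathcal U(E)\to iV^{-1}$. Hence $\tilde\phi_\pm=\phi-\gamma_\pm+o(1)$, where $e^{-2i\gamma_\pm}$ are the eigenvalues of $iV^{-1}$. Each equation $\tilde\phi_\pm(E)=\pi j$ has exactly one solution for large $j$. This proves $(ii)$. For diagonal $V$ we can take $\tilde\phi_\pm=\phi_\pm+\text{const}$, which gives $(iii)$.

\step3{Weyl law and Landau formula}
The Weyl law follows since $\arg\cD$ is bounded. Let $e(t)$ be the inverse function of $(\phi-\gamma)/\pi$ for large $t$, where $\gamma$ is the constant of the sequence. By \eqref{eq:phider}, $E_j=e(j)+o(1/\log j)$, and the second derivative of $t\mapsto x^{-ie(t)}$ is $O(\log^{-2}t)$. There are $O(X\log X)$ terms with $E_j\leq X$, so the midpoint rule gives
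\[
\sum_{E_j\leq X}x^{-iE_j}=\frac1\pi\int_1^Xx^{-iE}\phi'(E)\,dE+o(X).
\]
After an integration by parts, the terms $\theta'(E)+\log(2/\lambda)$ contribute $O(\log X)$. The remaining part of $\phi'$ is
\[
-\Im\frac{\cD'}{\cD}(E)=\Re\sum_{x'>1}\frac{\Lambda_\cD(x')}{\sqrt{x'}}\,(x')^{iE}.
\]
This series converges absolutely because $\cD'/\cD\in\cW$. Taking the mean value against $x^{-iE}$ gives \eqref{eq:prolateLandau}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:Landau}]
Apply Theorem \ref{thm:general} to $D=D_S$. By Proposition \ref{prop:inverse}, \eqref{eq:hyp} holds with $\sD=D_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Let $\GG$ be the group generated by the numbers $\log p$, $p\in S$, and let $L=\sum_{p\in S}\log p$. Write $D_S=\sD[\alpha]$, with $\alpha$ real and supported in $\GG\cap(0,L]$, and $\cD=\cD_{S,\lambda}$.

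$(i)$ As $\lambda\to0$ we have $\alpha^\lambda\to\alpha$ in $\ell^1$, hence $\cD'/\cD\to D_S'/D_S$ in $\cW$. For $S=\{p\}$, the only nonzero coefficient is $\alpha_{\log p}=-p^{-1/2}$, and $2\sinh\log p=p-1/p$.

$(ii)$ An almost periodic function with a limit at infinity is constant. If the limit existed, $a\log\cD(z)+\log D_S(bz)$ would have constant imaginary part on $\R$ and positive spectrum, so it would vanish. Then
\[
a\frac{\cD'(z)}{\cD(z)}+b\frac{D_S'(bz)}{D_S(bz)}=0
\]
as meromorphic functions on $\C$. But $\cD$ is entire, so the left-hand side has a positive residue at each zero of $D_S(bz)$. This is a contradiction.

$(iii)$ We first show that $\supp\alpha$ accumulates at $0$. If $\alpha$ vanished on $(0,\tau]$, then $\varphi_\tau=1$, and $|D_S|^{-2}$ would have no spectrum in $(0,\tau]$ by Lemma \ref{lem:direct}$(iii)$. However,
\[
|D_S(s)|^{-2}=\prod_{p\in S}\frac1{1-1/p}\sum_{k\in\Z}p^{-|k|/2}p^{iks}
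\]
has spectrum $\GG$, which is dense in $\R$.

Suppose now that $\Lambda_{S,\lambda}$ is supported on prime powers. Then $\cD=\prod_{p\in S}f_p(p^{iz})$, where the $f_p$ are absolutely convergent power series with $f_p(0)=1$. By unique factorization, each coefficient of $\cD$ is a single product of Taylor coefficients of the $f_p$. The spectrum of $\cD$ lies in $[0,L]$, and it contains $L$ because
\[
|\hat\cD(L)|=|\alpha_L|=|\hat D_S(L)|\neq0 .
\]
This forces $f_p(t)=1-c_pt$ with $c_p\neq0$. Let $\omega$ be the character of $\GG$ with $\omega(\log p)=c_p/|c_p|$. By \eqref{eq:NLFT}, $\sD[\bar\omega\alpha^\lambda]=\prod(1-|c_p|p^{iz})$. This function has real coefficients, so $\bar\omega\alpha^\lambda$ is real by Proposition \ref{prop:inverse}. As $\alpha$ is also real,
\[
e^{4\pi i\lambda^2\sinh\ell}=\omega(\ell)^2,\qquad\ell\in\supp\alpha .
\]
Choose $\ell_1,\dots,\ell_r\in\supp\alpha$ which generate the same subgroup of $\GG$ as $\supp\alpha$. For $\ell=\sum n_k\ell_k\in\supp\alpha$ we get
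\[
\sinh\ell-\sum n_k\sinh\ell_k\in\mathbb Q\cap\frac1{2\lambda^2}\Z,
\]
since $\sinh$ takes rational values on $\GG$. The group on the right is cyclic. So the numbers $\sinh\ell$, $\ell\in\supp\alpha$, lie in a finitely generated subgroup of $\mathbb Q$, which is discrete. This contradicts the accumulation of $\supp\alpha$ at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:repair}]
\step1{Inverting the sign and the twist}
For an integer $K$ with $2^K>Y$, put
\[
\cD(z)=\prod_{p\in S}\sum_{k=0}^{K-1}p^{k(-\frac12+iz)}=D_S(z)^{-1}\prod_{p\in S}\bigl(1-p^{K(-\frac12+iz)}\bigr).
\]
Then $\Lambda_\cD=-\Lambda_S$ on $(1,Y]$. For $K$ large we also have $|\arg\cD(E)+\arg\zeta_S(\frac12+iE)|\leq\varepsilon$ on $\R$. By Proposition \ref{prop:inverse}, $\cD=\sD[\alpha']$ for a Verblunsky family $\alpha'$, supported in some interval $(0,L]$. Put
\[
\alpha_\ell=e^{-8\pi i\sinh\ell}\alpha'_\ell,\qquad\sD=\sD[\alpha],
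\]
so that $\sD[\alpha^\lambda]=\cD$ for $\lambda=2$. By Theorem \ref{thm:general}, it remains to find an admissible $D$ satisfying \eqref{eq:hyp}; we then take $w=|D|^{-2}$. The function $\sD$ itself need not be admissible, because its coefficients are complex.

\step2{Making the weight even}
By Lemma \ref{lem:direct}, $\log\sD=\sum_{\ell>0}c_\ell e^{i\ell z}$ with $\sum|c_\ell|<\infty$. With $\Si(z)=\int_0^zt^{-1}\sin t\,dt$, put
\[
g(z)=\sum_{\ell>0}\Bigl(\Re c_\ell+\frac{2i}\pi\,\Si(\ell z)\Im c_\ell\Bigr)e^{i\ell z},\qquad y\geq0 .
\]
The function $\Si(z)e^{iz}$ is bounded for $y\geq0$ by the Phragm\'en--Lindel\"of principle. So $e^g$ is holomorphic and $|e^g|\asymp1$ in the upper half-plane, and $e^g$ is uniformly continuous on $\R$. Since $\Si$ is odd and tends to $\pi/2$ at $+\infty$, we have $g(-s)=\overline{g(s)}$ and $e^{g(s)}-\sD(s)\to0$ as $s\to+\infty$.

Let $k$ be a real even Schwartz function whose Fourier transform $\int k(s)e^{-i\ell s}ds$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $R\geq L$ put $k_R(s)=Rk(Rs)$ and $D=k_R*e^g$. Then $D$ is entire, $D^\#(z)=D(-z)$, and $|D(z)|\lesssim e^{2R|y|}$. For $y\geq0$ we have $D(z)=\int k_R(t)e^{g(z-t)}dt$, so $D-e^g$ is bounded and holomorphic there. It tends to zero uniformly on $\R$ as $R\to\infty$, hence uniformly for $y\geq0$. Thus $D$ is admissible for $R$ large. Finally, $k_R*\sD=\sD$, so $D-\sD=k_R*(e^g-\sD)$ tends to zero at $+\infty$.
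\end{proof}

\appendix

\section{Estimates for the archimedean weight}\label{app}

\begin{lem}\label{lem:WKB}
Proposition \ref{prop:size} holds for $D=1$.
\end{lem}

\begin{proof}
Let $k\geq n$, $|z|\leq cn$ and $y>0$, and put $h(\nu)=|e^{2i\Theta(\nu,z)}|$.

\step1{One-step estimate}
Put $g_k=(k+\frac14)^{1/2}F_k(z)$. Since $b_k^2=(k+\frac14)(k+\frac54)+O(1)$, \eqref{eq:rec} becomes
\[
g_{k+1}=\frac zkg_k-g_{k-1}+O\Bigl(\frac{1+|z|}{k^2}\Bigr)\bigl(|g_k|+|g_{k-1}|\bigr).
\]
Let $r_k=e^{i\arccos(z/2k)}$, so that $r_k+r_k^{-1}=z/k$, $|r_k|\asymp1$ and $\Im r_k\gtrsim1$. Put $d_k=g_k-r_kg_{k-1}$. By \eqref{eq:form}, $\Im(g_k/g_{k-1})<0$, and hence $|d_k|\asymp|g_k|+|g_{k-1}|$. Using $r_{k+1}-r_k=O(|z|k^{-2})$ and \eqref{eq:dTheta}, we obtain
\[
d_{k+1}e^{-i\Theta(k+1,z)}=d_ke^{-i\Theta(k,z)}\Bigl(1+O\Bigl(\frac{1+|z|}{k^2}\Bigr)\Bigr).
\]
Each error is $O(1/n)$, and their sum over $k\geq n$ is bounded. So $|d_k|^2/h(k)$ is uniformly comparable to its limit as $k\to\infty$.

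\step2{Normalization}
The $P_k$ are Meixner--Pollaczek polynomials, with generating function \cite[\S18.23]{DLMF}
\[
\sum_{k\geq0}\Bigl(\frac{(1/2)_k}{k!}\Bigr)^{1/2}P_k(z)t^k=(1-it)^{-\frac14+\frac{iz}2}(1+it)^{-\frac14-\frac{iz}2}.
\]
For fixed $z$ with $y>0$, Darboux's method gives $P_k(z)=A(z)\,i^kk^{-\frac12-\frac{iz}2}(1+o(1))$. Now \eqref{eq:det} reads
\[
b_{k-1}P_{k-1}\bigl(F_k-(i+o(1))F_{k-1}\bigr)=-2iA .
\]
Since $r_k\to i$ and $h(k)k^{y}\to1$, the limit of $|d_k|^2/h(k)$ is $4$. Therefore $|g_k|^2+|g_{k-1}|^2\asymp h(k)$ uniformly.

\step3{Summation}
By \eqref{eq:dTheta}, $-h'(\nu)\asymp yh(\nu)/\nu$ for $\nu\geq n$. Hence
\[
y\sum_{k\geq n}\frac{h(k)}k\asymp y\psum_{k\geq n}\frac{h(k)}k\asymp h(n).
\]
With Step 2, this gives $y\sum_{k\geq n}|F_k|^2\asymp h(n)$. The same holds with $n$ replaced by any $k\geq n$, so \eqref{eq:form} yields $|g_kg_{k-1}|\gtrsim h(k)$. Thus $|g_k|^2\asymp h(k)$ for each $k$, and the estimate for the primed sum follows.
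\end{proof}

\begin{lem}\label{lem:gamma}
For $y\geq0$ one has $|A^\#(z)/A(z)|\lesssim(1+|z|)^y$.
\end{lem}

\begin{proof}
The reflection and duplication formulas give
\[
\frac{A^\#(z)}{A(z)}=\sqrt{\frac2\pi}\;4^{iz}\,\Gamma\bigl(\tfrac12-iz\bigr)\sin\Bigl(\frac\pi4+\frac{i\pi z}2\Bigr).
\]
The sine is at most $e^{\pi|\Re z|/2}$ in modulus. By Stirling's formula \cite[(5.6.9)]{DLMF}, $|\Gamma(\frac12-iz)|\lesssim|\frac12-iz|^ye^{-\pi|\Re z|/2}$.
\end{proof}

\end{document}
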